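# A short proof for the Ferenczi–Rosendal examples of tight Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferenczi and Rosendal placed Gowers' spaces $G$ and $G_u$, a modified mixed Tsirelson space $X_u$, and the duals of all three in their classification of Banach spaces. We give one short, self-contained proof of these results, for the same spaces. Tightness by support, tightness by range and hereditary indecomposability, for the spaces and their duals, all follow from a single proposition. That proposition is proved by applying one elementary recursion twice.

## 1. Introduction

Spaces are real and subspaces are infinite-dimensional. The range $\operatorname{ran}x$ of a vector is the smallest interval containing its support. We use the following notions from [FR1, FR2].

- A space with a basis $(e_t)$ is *tight by support* if for no block sequence $(y_n)$ does $[y_n]$ embed in $[e_t:t\notin P]$, where $P=\bigcup_n\operatorname{supp}y_n$. It is *tight by range* if this holds with $P=\bigcup_n\operatorname{ran}y_n$.
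- A space is *hereditarily indecomposable* (HI) if no subspace is a direct sum of two subspaces. For a space with a basis, this means that for all block subspaces $Y',Y''$ and all $\varepsilon>0$ there are $y'\in Y'$, $y''\in Y''$ with $\|y'-y''\|<\varepsilon\|y'+y''\|$.
- A space is *locally minimal* if, for some $K$, all its finite-dimensional subspaces $K$-embed in each of its subspaces.
- A space is *uniformly inhomogeneous* if for every $K$ there is $N$ such that any subspaces $Y_1,\dots,Y_{2N}$ contain unit vectors $y_l\in Y_l$ with $(y_l)_{l\le N}$ not $K$-equivalent to $(y_l)_{l>N}$.
- A basis is *strongly asymptotically $\ell_p$* if, for some $K$ and every $n$, any $n$ disjointly supported unit vectors far enough along it are $K$-equivalent to the basis of $\ell_p^n$.

The spaces in the following theorem are defined in Section 2.

**Theorem 1** (Ferenczi–Rosendal [FR2]).

1. *$G_u$, $G_u^*$, $X_u$ and $X_u^*$ are tight by support.*
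2. *$G$ and $G^*$ are tight by range and HI.*
3. *$G_u^*$ and $G^*$ are locally minimal.*
4. *$S$, $GM$, $G$, $G_u$ and their duals are uniformly inhomogeneous. For block subspaces $Y_l$, the witnesses can be taken successive.*
5. *$X_u$ is strongly asymptotically $\ell_1$, and $X_u^*$ is strongly asymptotically $\ell_\infty$.*

Thus $G^*$, $G_u^*$, $X_u$, $X_u^*$ have types (1b), (3b), (3c), (3d) in the list of inevitable classes, and $G$ has type (1). These are the results that [FR2] sets out to prove. The list itself comes from [FR1]; it and the remaining examples are only quoted in [FR2], and we do not reprove them. That $G_u$ is tight by support and $G$ is HI is due to Gowers [G1, G2]. Our proof includes both facts.

### Previous proofs

The proof in [FR2] has separate arguments for $G_u^*$, $G$, $G^*$, $X_u$ and $X_u^*$. For the first three it imports the estimates for rapidly increasing sequences and the auxiliary submultiplicative functions of [GM1, G1, G2]. To show that $G^*$ is HI it uses two further layers of vectors, ending in "extra-special pairs", and refers to [G2] for the main step. For $X_u$ it imports the basic inequality [ADKM, Proposition 2.9] and adapts the case analysis of [ADKM, Section 3].

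I know of no simpler proof of Theorem 1. A different space of type (3c) is constructed in [ABR], and examples for other classes are in [FS, AMP, MP].

### What is new

The contribution is the proof, which has two main ingredients.

- Proposition 6 bounds the product of the norms of a vector and a functional. It therefore applies equally to a space and its dual, and all of parts 1 and 2 follow quickly from it. Extra-special pairs are not needed.
- The recursion (3) replaces both the Gowers–Maurey concavity lemma and the basic inequality. It treats both families of spaces, and both stages of the construction, in the same way.

The only property of the coding that we use is injectivity. We import no norm estimate. Beyond textbook facts about bases, we cite only the equivalence of two definitions of the Schreier families.

Several ideas are borrowed. Coding comes from [MR, GM1], rapidly increasing sequences from [S], the blocking in Lemma 3(b) from James [J], and repeated averages from [AMT]. The argument of Lemma 3(a) for disjoint supports appears in [ADM, ABR]. The recursion is a streamlined form of cutting the tree of a functional at bounded depth, as in [ADM, Ga, ABR]. Special sequences that annihilate the accompanying vectors occur in [G1, GM2, AH, ABR, FR2].

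## 2. The spaces

Unless stated otherwise, vectors and functionals are finitely supported. We write $Ex$ for the restriction of $x$ to $E\subset\mathbb N$, and $sx$ for the coordinatewise product with a sequence $s$. Let $B$ be the set of finitely supported functionals of norm at most $1$.

Each space has increasing parameters $m_j,k_j$ with $m_1\ge2$ and $m_{j+1}\ge m_j^2$. For even $i$ there is a set $\mathcal C_i\subset B$ of rational functionals. There is an injection $\sigma$ from the finite successive sequences of rational vectors of supremum norm at most $1$ into the even integers. A successive sequence $(c_l)$ is *coded*, with even *levels* $(i_l)$, if
$$c_l\in\mathcal C_{i_l},\qquad i_{l+1}=\sigma(c_1,\dots,c_l).$$

### Case I: the spaces $S$, $GM$, $G_u$, $G$ of [S, GM1, G1, G2]

Let $f(t)=\log_2(t+1)$. Fix integers $N_j$ with $f(N_1)\ge36$ and $\log\log\log N_{j+1}\ge2N_j$. Put $k_j=\log_2N_j$. Put $m_j=f(N_j)$ for even $j$ and $m_j=\sqrt{f(N_j)}$ for odd $j$.

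For real $r\ge0$, an *$r$-family* is a family of at most $2^r$ successive elements. For $n\ge2$, an *$n$-form* is $f(n)^{-1}$ times a sum of at most $n$ successive members of $B$. The set $\mathcal C_i$ consists of the rational $N_i$-forms. For odd $j$, a *$j$-special sequence* is a coded sequence of length $N_j$ whose first level is a prescribed even number greater than $j$.

The norm is defined implicitly as the maximum of
$$\|x\|_\infty,\qquad \sup_{\varphi\text{ a form}}|\varphi(x)|,\qquad \sup_{j,\ (c_l)\ j\text{-special},\ E}\Big|m_j^{-1}\sum_l c_l(Ex)\Big|.$$
For $S$ the third term is absent. For $GM$ and $G$ the set $E$ is an interval, and for $G_u$ it is arbitrary. For $G$ there is a fourth term $\sup_s\|sx\|$, over the *admissible multipliers* $s=\frac12\sum_{l\le n}\pm1_{E_l}$, where $n<E_1<\dots<E_n$ are adjacent intervals.

### Case II: the space $X_u$ of [FR2]

Here the $m_j$ are integers, $m_1=2$, $k_1=1$, and $k_j=t_j(k_{j-1}+1)+1$ with $2^{t_j}\ge m_j^2$.

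Let $\mathcal S_0$ consist of the sets with at most one element. Let $A\in\mathcal S_{r+1}$ if $A$ is empty or a union of at most $\min A$ members of $\mathcal S_r$. Induction on $r$ gives three facts:

- The families $\mathcal S_r$ increase with $r$ and are closed under subsets.
- (*Shifting.*) If $A\in\mathcal S_r$ and $\pi(t)\ge t$ on $A$, then $\pi(A)\in\mathcal S_r$.
- If disjoint members of $\mathcal S_q$ have their set of minima in $\mathcal S_r$, their union lies in $\mathcal S_{r+q}$.

The unions in the definition can thus be taken disjoint. By [ADKM, Lemma 1.2], requiring them to be successive gives the same families, so these are the usual Schreier families.

An *$r$-family* is now a disjointly supported family whose set of minima of supports belongs to $\mathcal S_r$. The norming set is $L=\bigcup_jL_j$, and $\mathcal C_i=\operatorname{conv}_{\mathbb Q}L_i$. For odd $j\ge3$, a *$j$-special sequence* is a coded $k_j$-family with first level greater than $2j$. The $L_j$ are the smallest symmetric sets that contain all $e_t^*$, are closed under restrictions, and satisfy these rules:

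- $\frac12\sum h_l\in L_1$ for every $1$-family $(h_l)$ in $L$.
- For even $i$, $m_i^{-1}\sum h_l\in L_i$ for every successive $k_i$-family $(h_l)$ in $L$.
- $m_j^{-1}\sum\psi_l\in L_j$ whenever $(c_l)$ is $j$-special and each $\psi_l$ occurs in a representation of $c_l$ as a rational convex combination of members of $L_{i_l}$ supported in $\operatorname{supp}c_l$.

### Common properties

All these bases are normalized and bimonotone. In $G_u$ and $X_u$ all coordinate projections are contractive.

Zero members of families are ignored. Shrinking supports preserves $r$-families. Splitting each member of an $r$-family into a $q$-family gives an $(r+q)$-family.

Each space has a norming set $W\subset B$, closed under restriction to intervals (to all sets in Case II), with the following properties. Members of $W$ are understood to carry a chosen representation.

**(W1)** A member $\varphi\in W$ is either a multiple of some $e_t^*$, and has *weight* $\infty$, or it has a finite *weight* $w\ge f(2)$ and an *order* $q$, meaning that $w\varphi$ is the sum of a $q$-family in $B$. The possible pairs $(w,q)$ are:

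- $(f(n),\log_2n)$ in Case I;
- $(m_i,k_i)$, with $i=1$ or $i$ even, in Case II;
- $(m_j,k_j)$ for the $j$-special functionals described next.

**(W2)** A *$j$-special functional* has the form $m_j^{-1}\sum\psi_l$ and is attached to a $j$-special sequence $(c_l)$. Here $\psi_l\in W$ has weight $m_{i_l}$ or $\infty$, and $\operatorname{supp}\psi_l\subset\operatorname{supp}c_l$. In $GM$ and $G$ we have $\psi_l=sc_l$ for a single contractive multiplier $s$ with
$$\operatorname{Var}(s):=\sum_t|s(t+1)-s(t)|\le3\min\operatorname{supp}s.$$

**(W3)** If $i$ is even and $(h_l)$ is a successive $k_i$-family in $B$, then $\gamma=m_i^{-1}\sum h_l$ lies in $B$ and is a limit of members of $\mathcal C_i$ supported in $\operatorname{supp}\gamma$. If $(c_l)$ is $j$-special, then $m_j^{-1}\sum c_l\in B$. In Case II, half the sum of a $1$-family in $B$ lies in $B$.

For $S$, all statements about special sequences are omitted.

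*Verification.* In Case I take the multiples of the $e_t^*$ in $B$, the forms, and the functionals $s\,m_j^{-1}\sum c_l$ with $s=1_E$. For $G$ also allow $s=1_Es_1\cdots s_d$ with admissible $s_l$. This set is stable under admissible multipliers, so iterating the equation for the norm of $G$ gives
$$\|x\|\le\max\Big(\sup_{\varphi\in W}|\varphi(x)|,\ 2^{-d}\|x\|_{\ell_1}\Big)$$
for every $d$. Hence $W$ is norming. If $d\ge1$ and $p=\min\operatorname{supp}s$, then $s$ has at most $dp+2$ jumps, each of size at most $2^{1-d}$. So $\operatorname{Var}(s)\le3p$, which is also clear for $d=0$. The other assertions are immediate.

In Case II take $W=L$. Only (W3) needs comment. By Hahn–Banach, each $h\in B$ is a limit of rational convex combinations of members of $L$ supported in $\operatorname{supp}h$. A sum of convex combinations $\sum_l\sum_p\lambda_{l,p}h_{l,p}$ is a convex combination of the sums $\sum_lh_{l,p(l)}$, with coefficients $\prod_l\lambda_{l,p(l)}$. So (W3) follows from the three rules. ∎

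## 3. Averages

Let $X$ be any of these spaces. Define
$$\|x\|_r=\sup\Big\{\sum_\alpha|h_\alpha(x)|:(h_\alpha)\text{ is an }r\text{-family in }B\Big\}\ \ge\ \|x\|.$$
Families in $W$ give the same supremum: replace $h_\alpha$ by a member of $W$ that almost norms $x$ on $\operatorname{ran}h_\alpha$ in Case I, or on $\operatorname{supp}h_\alpha$ in Case II.

We have $\|x\|_r\le2^r\|x\|$. This is trivial in Case I and follows by induction from the last assertion of (W3) in Case II. By (W1), an $r$-family in $W$ with finite weights at least $u$ and orders at most $q$ satisfies
$$\sum_\alpha|\varphi_\alpha(x)|\le u^{-1}\|x\|_{r+q}.\tag{1}$$

We use two auxiliary parameters:
$$\rho_j=\tfrac12f(N_j),\quad q_j=m_{j-1}^2\quad\text{(Case I)};\qquad \rho_j=k_j-1,\quad q_j=k_{j-1}\quad\text{(Case II)}.$$
For large $j$ we have $k_{j-1}\le q_j$ and $3q_j\le\rho_j\le k_j$. Every member of $W$ of weight less than $m_{j-1}^2$ has order at most $q_j$.

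A functional *meets* a set if its support does.

**Lemma 2.** *Let $j$ be large, and let $I_1<I_2<\cdots$ be intervals with $\min I_1$ sufficiently large in terms of $j$. There are positive numbers $a_1,\dots,a_d$ with sum $1$ such that:*

*(a) Elements supported in $I_1,\dots,I_d$, respectively, form a $k_j$-family.*

*(b) Suppose each member of a $\rho_j$-family marks at most $b$ indices $l$, and marks $l$ only if it meets $I_l$. Then $\sum_{l\text{ marked}}a_l\le b/m_j^2$.*

We call the $a_l$ *$j$-coefficients*. In Case I we always take $d=N_j$ and $a_l=1/N_j$.

*Proof.* We may assume $b=1$. In Case I the marked mass is at most $\sqrt{N_j+1}/N_j\le m_j^{-2}$.

For Case II we claim the following for $r\ge1$. Every infinite set with minimum $p$ carries a probability whose support is an initial segment in $\mathcal S_r$ with at least $p$ elements, and which gives mass at most $(2^r-1)/p$ to each member of $\mathcal S_{r-1}$.

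For $r=1$, use the uniform measure on the first $p$ elements. To pass to $r+1$, average $p$ consecutive measures obtained for $r$. The minima $p_l$ of their supports satisfy $p_{l+1}\ge2p_l$. A set in $\mathcal S_r$ that starts in the $n$th support, $n<p$, is a union of at most $p_{n+1}$ members of $\mathcal S_{r-1}$. Its mass is therefore at most
$$\frac1p\Big(1+(2^r-1)\sum_{l>n}\frac{p_{n+1}}{p_l}\Big)\le\frac{2^{r+1}-1}{p}.$$
For $n=p$ the mass is at most $1/p$. This proves the claim.

Apply it to $\{\min I_l\}$ with $r=k_j$. Shifting gives (a). If $l_1<\dots<l_n$ are marked, shifting shows that $\{\max I_{l_1},\dots,\max I_{l_n}\}$, and then $\{\min I_{l_2},\dots,\min I_{l_n}\}$, belongs to $\mathcal S_{k_j-1}$. So does $\{\min I_{l_1}\}$. The marked mass is thus at most $2^{k_j+1}/\min I_1\le m_j^{-2}$. ∎

An *$r$-pair* consists of $v\in X$ and $h\in X^*$ with
$$\|v\|\le1,\qquad\|v\|_r\le3,\qquad\|h\|\le2,\qquad h(v)=1.$$
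It lies *over* $Y\subset X$ if $v\in Y$, and *over* $Y\subset X^*$ if $h\in Y$.

**Lemma 3.** *Fix $r\in\mathbb N$.*

*(a) If $j$ is large, $(a_l)$ are $j$-coefficients for $(I_l)$, and $x_l$ is supported in $I_l$ with $\|x_l\|\le1$, then $\|\sum a_lx_l\|_r\le3$.*

*(b) Over every block subspace $[y_n]$ of $X$ or $X^*$ there are $r$-pairs supported arbitrarily far to the right. In Case I, the number of $y_n$ used is bounded in terms of $r$. If also $[y_n]\subset X^*$, then $h$ is a sum of $d\ge r$ successive unit vectors of $[y_n]$, where $d$ depends only on $r$.*

*Proof.* (a) Take $\rho_j\ge r$ and $m_j^2\ge2^r$. Given an $r$-family $(h_\alpha)$ in $B$, let $h_\alpha$ mark $l$ if $\min\operatorname{supp}h_\alpha\in I_l$. The marked indices contribute at most $2^r/m_j^2\le1$.

If $l$ is unmarked, every $h_\alpha$ meeting $I_l$ starts before $I_l$. In Case I there is at most one such functional. In Case II there are fewer than $\min I_l$, so their restrictions to $I_l$ form a $1$-family. In both cases $\sum_\alpha|h_\alpha(x_l)|\le2$.

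(b) Fix $j$ as in (a), with $N_j\ge r$ in Case I. Choose $t$ and $M<2^t$ such that the sum of every successive $k_jt$-family in $B$ has norm at most $M$. In Case I take $t$ large and $M=f(N_j^t)$. In Case II take $t=t_i$ and $M=m_i$ for an even $i>j$.

Normalize $(y_n)$, and cut a far tail of it into consecutive groups by applying Lemma 2 repeatedly to the ranges.

- For a group $(x_l)$ in $X$, put $v=\sum a_lx_l$. If $\|v\|\ge\frac12$, a multiple of a norming functional supported in $\operatorname{ran}v$ completes an $r$-pair.
- For a group $(h_l)$ in $X^*$, put $h=\sum h_l$. If $\|h\|\le2$, then $v=\sum a_lx_l$ completes an $r$-pair, where $x_l$ is a unit vector supported in $\operatorname{ran}h_l$ with $h_l(x_l)=1$.

If no group succeeds, normalize the resulting $v$'s or $h$'s and repeat. After $t$ failed rounds we have a unit vector $\sum\lambda_ny_n$ with positive coefficients, where the $y_n$ involved form a $k_jt$-family. In $X$ we have $\sum\lambda_n>2^t$, so its norm exceeds $2^t/M>1$. In $X^*$ all $\lambda_n<2^{-t}$, so its norm is at most $M/2^t<1$. Hence one of the first $t$ rounds succeeds. In Case I it uses at most $N_j^t$ of the $y_n$. ∎

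## 4. The main estimate

A *trimmed* $j$-special functional is obtained from a $j$-special functional by deleting the terms $\psi_l$ with $i_l<j$. The levels $i_2,i_3,\dots$ are distinct, so the deleted part has norm at most $j/m_j$.

Let $[x]_{j,u}$ be the supremum of $\sum|\varphi_\alpha(x)|$ over the $\rho_j$-families each of whose members either belongs to $W$ and has weight at least $u$, or is a trimmed $j$-special functional. The second kind occurs only for odd $j$. Put
$$\mu_j=m_j\quad(j\text{ even}),\qquad\mu_j=m_j^{11/10}\quad(j\text{ odd}).$$

**Lemma 4.** *For all large $j$, if $[x]_{j,u}\le A/u$ for $1\le u\le m_j^2$, then*
$$\|x\|_{3q_j}\le160A/\mu_j.\tag{2}$$

*Proof.* Put $\Delta(u)=q_j+u$ in Case I and $\Delta(u)=q_j$ in Case II. Let $1\le u\le\mu_j$. By (W1), a member of $W$ of weight less than $u$ that is not $j$-special has order at most $\Delta(u)$.

Take an $r$-family in $W$ with $r\le\rho_j$. By (1), the members just described contribute at most $\|x\|_{r+\Delta(u)}/f(2)$. Trim the $j$-special members. The deleted parts contribute at most $(j/m_j)\|x\|_r$, and everything left contributes at most $[x]_{j,u}$. Since $1/f(2)+j/m_j\le2/3$ for large $j$,
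$$\boxed{\ \|x\|_r\le[x]_{j,u}+\tfrac23\|x\|_{r+\Delta(u)}.\ }\tag{3}$$

Let $\tau$ be the least integer with $(3/2)^\tau\ge\mu_j/16$. Starting from $r=3q_j$, apply (3) with the thresholds $u_p=(3/4)^p\mu_j/16\ge1$ for $0\le p<\tau$. This is permitted because the final order $R=3q_j+\sum_p\Delta(u_p)$ is at most $\rho_j$:

- In Case I, $R\le(\tau+3)q_j+f(N_j)/4$, and both $\tau$ and $q_j$ are $O(\log f(N_j))$.
- In Case II, $(3/2)^{t_j}\ge m_j^{2\log_2(3/2)}\ge\mu_j$. So $\tau\le t_j-3$ and $R\le t_jk_{j-1}$.

Also $\|x\|_R\le[x]_{j,1}\le A$. Therefore
$$\|x\|_{3q_j}\le\sum_{p<\tau}\Big(\frac23\Big)^p\frac A{u_p}+\Big(\frac23\Big)^\tau A\le\frac{16A}{\mu_j}\Big(\sum_{p\ge0}\Big(\frac89\Big)^p+1\Big)=\frac{160A}{\mu_j}.\qquad∎$$

We apply this lemma first at even indices and then at odd ones. Put $C=500$ and $\Omega_i=[m_{i-1}^2,m_i^2)$. These intervals are disjoint, and $m_i\in\Omega_i$.

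**Lemma 5.** *Let $I_1<I_2<\cdots$ be intervals, and let $v_n$ be supported in $I_n$ with $\|v_n\|_n\le1$. Let $i$ be large and even. Choose $n_1<n_2<\cdots$, each sufficiently large in terms of $i$ and the earlier choices. Let $(a_l)$ be $i$-coefficients for $(I_{n_l})$, and put $z=m_i\sum a_lv_{n_l}$. Then:*

*(a) $\|z\|_{3q_i}\le C$.*

*(b) If $1\le u\le m_i$, and $(\psi_\alpha)$ is a $2q_i$-family in $W$ with weights at least $u$ and outside $\Omega_i$, then $\sum|\psi_\alpha(z)|\le C/u$.*

*Proof.* Start with $p_1=1$. Given $p_l$, take $n_l$ so large that all members of $W$ of weight less than $p_l$ have order at most $n_l-\rho_i\ge0$. Then take $p_{l+1}>\max(p_l,\ m_i^2\|v_{n_l}\|_{\ell_1})$.

Consider a $\rho_i$-family $(\varphi_\alpha)$ in $W$ with weights at least $u$, where $1\le u\le m_i^2$. A member meeting $I_{n_l}$ marks $l$ if its weight is infinite or lies in $[p_l,p_{l+1})$. Each member marks at most one index.

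For every $l$ we have $\sum_\alpha|\varphi_\alpha(v_{n_l})|\le1$. If $l$ is unmarked, the weights below $p_l$ contribute at most $1/u$ to this sum, by (1). The other members meeting $I_{n_l}$ are disjointly supported with coordinates at most $1/p_{l+1}$ in modulus, so they contribute at most $m_i^{-2}$. Lemma 2(b) gives
$$[z/m_i]_{i,u}\le1/u+2/m_i^2\le3/u.$$
Lemma 4 yields $\|z\|_{3q_i}\le480$, which proves (a).

In (b), the weights below $m_{i-1}^2$ contribute at most $480/u$, by (1). The remaining weights are at least $m_i^2$ and contribute at most $[z]_{i,m_i^2}\le3/m_i\le3/u$. ∎

**Proposition 6.** *Let $I_1<I_2<\cdots$ be intervals. Let $v_n\in X$ and $g_n\in X^*$ be nonzero and supported in $I_n$, with $\sup\|v_n\|_n<\infty$ and $\sup\|g_n\|<\infty$. Assume one of the following:*

- *$X$ is $G_u$ or $X_u$, and $v_n,g_n$ have disjoint supports for every $n$;*
- *$X$ is $GM$ or $G$, and $g_n(v_n)=0$ for every $n$.*

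*Then for every $\varepsilon>0$ there are finite sums $x=\sum\xi_nv_n$ and $g=\sum\eta_ng_n$ with*
$$\sum\xi_n\eta_n=1,\qquad\|x\|\,\|g\|<\varepsilon.$$

*Proof.* We may assume $\|v_n\|_n\le1$ and $\|g_n\|\le1$. Fix a large odd $j$ and put $\delta=2^{-k_j}m_j^{-2}$.

**Construction.** Let $i_1>j$ be a permitted first level of a $j$-special sequence. Given $i_l$, apply Lemma 5 with $i=i_l$ to obtain $z_l$. Let $F_l$ be the set of indices $n$ used in $z_l$, and put
$$\gamma_l=m_{i_l}^{-1}\sum_{n\in F_l}g_n.$$
By (W3), choose a nonzero $c_l\in\mathcal C_{i_l}$ supported in $\operatorname{supp}\gamma_l$ with $\|c_l-\gamma_l\|\le2^{-l}\delta/C$. Set $i_{l+1}=\sigma(c_1,\dots,c_l)$. Let $J_l$ be the smallest interval containing $\bigcup_{n\in F_l}I_n$. We make the $J_l$ successive, with $J_1$ far enough out for Lemma 2.

We can place $J_l$ arbitrarily far to the right, so there are infinitely many choices of $c_l$. Since $\sigma$ is injective, we can arrange that
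$$i_{l+1}>i_l\quad(l\ge1),\qquad 2^{k_{i_{l+1}}}\ge3\delta^{-1}\max J_{l-1}\quad(l\ge2).\tag{4}$$

Take $j$-coefficients $a_1,\dots,a_d$ for $(J_l)$, and set
$$x=\sum_{l\le d}a_lz_l,\qquad g=\sum_{l\le d}\gamma_l.$$
Then $\sum\xi_n\eta_n=\sum a_l=1$. The sequence $(c_l)_{l\le d}$ is $j$-special, so $\|g\|\le m_j+1$. We shall show that
$$[x]_{j,u}\le7C/u\qquad(1\le u\le m_j^2).\tag{5}$$
Lemma 4 then gives $\|x\|\,\|g\|=O(m_j^{-1/10})$, which proves the proposition.

**Proof of (5).** Let $\mathcal A$ be a family as in the definition of $[x]_{j,u}$. Replace each trimmed special functional by its terms $\psi_p$, whose weights are at least $m_{j+1}\ge u$. This gives a $2k_j$-family $\mathcal A'$ in $W$ with all weights at least $u$. Since $k_j\le q_{i_l}$, Lemma 5(a) gives
$$\sum_{\varphi\in\mathcal A}|\varphi(x)|\le\sum_la_lT_l,\qquad\text{where }T_l=\sum_{\psi\in\mathcal A'}|\psi(z_l)|\le C.$$

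The members of $\mathcal A$ now mark indices. A member that was not replaced marks the $l$ for which its weight lies in $\Omega_{i_l}$. A trimmed special functional, attached to $(c'_p)$ with levels $(i'_p)$, marks those of the following that exist:

- the index $1$, and the index $l$ with $i_l=i'_1$;
- the least $l$ with $c_l\ne c'_l$;
- in $GM$ and $G$, the first two $l$ with $\max J_l\ge\min\operatorname{supp}s$, where $s$ is its multiplier.

Discard a mark if the functional does not meet $J_l$. By Lemma 2(b), the marked indices contribute at most $5C/m_j^2\le5C/u$.

Let $l$ be unmarked. By Lemma 5(b), the weights outside $\Omega_{i_l}$ contribute at most $C/u$ to $T_l$. Any other member of $\mathcal A'$ meeting $J_l$ is a term $\psi_p$ of a trimmed special functional, with $i'_p=i_l$. The first marking rule gives $l,p\ge2$. Injectivity of $\sigma$ then gives $p=l$ and $c'_n=c_n$ for $n<l$. The second rule gives $c'_l=c_l$.

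In $G_u$ and $X_u$ it follows that $\psi_l(z_l)=0$, because $c_l$ and $z_l$ have disjoint supports.

In $GM$ and $G$ we have $\psi_l=sc_l$, and the third rule gives $\operatorname{Var}(s)\le3\max J_{l-2}$. Since $g_n(v_n)=0$ and the basis is bimonotone, summation by parts bounds $|g_n(sv_n)|$ by the variation of $s$ within $I_n$. Hence, by (4),
$$|\psi_l(z_l)|\le\delta+|\gamma_l(sz_l)|\le\delta+\frac1{N_{i_l}}\sum_{n\in F_l}|g_n(sv_n)|\le\delta+\frac{\operatorname{Var}(s)}{N_{i_l}}\le2\delta.$$
There are at most $|\mathcal A|\le2^{k_j}$ such terms, so together they contribute at most $2/m_j^2\le2/u$.

Thus $T_l\le(C+2)/u$ for every unmarked $l$, and (5) follows. ∎

## 5. Proof of Theorem 1

### Reflexivity

If the basis were not shrinking, some functional in $X^*$ would be bounded below by a positive constant on a normalized block sequence. Lemmas 3(a) and 5(a) give convex combinations of that sequence of norm at most $3C/m_i$ for every large even $i$, a contradiction.

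For a block sequence with $\|x_l\|\ge c>0$, the norm of $\sum_{n<l\le2n}x_l$ is at least $cn/f(n)$ in Case I and $cn/2$ in Case II. So the basis is also boundedly complete. Hence $X$ is reflexive, and $(e_t^*)$ is a basis of $X^*$.

### Tightness

Let $X$ be $G_u$, $X_u$ or $G$, and let $(y_n)$ be a normalized block sequence in $X$ or $X^*$. Put $P_n=\operatorname{supp}y_n$ for $G_u$ and $X_u$, and $P_n=\operatorname{ran}y_n$ for $G$. Suppose $T$ embeds $[y_n]$ in the span of the coordinates outside $\bigcup P_n$. The sequence $(Ty_n)$ is weakly null. After passing to a subsequence and perturbing $T$, we may assume it is a block sequence.

For each $r$, choose an $r$-pair $(v,h)$ over $[y_n]$. Let $y=\sum_{n\in F}\lambda_ny_n$ be its member in $[y_n]$, and let $Q$ be the coordinate projection onto $\bigcup_{n\in F}P_n$. Then $Qy=y$ and $QTy=0$.

We can ensure that $\|Q\|\le3/2$. This is automatic for $G_u$ and $X_u$. For $G$, the size of $F$ is bounded in terms of $r$, so we may place $y$ beyond $2|F|$. Then $Q$ is half an interval projection plus an admissible multiplier.

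Define $v_r$ and $g_r$ as follows.

- If $[y_n]\subset X$, choose $h'$ supported in $\operatorname{ran}Tv$ with $h'(Tv)=1$ and $\|h'\|\le2\|T^{-1}\|$. Put $v_r=v$ and $g_r=h'-Qh'$. Then $g_r(Tv_r)=1$.
- If $[y_n]\subset X^*$, put $v_r=Qv$ and $g_r=Th$. Then $(T^{-1}g_r)(v_r)=1$. Also $\|v_r\|_r\le3\|Q\|$, because $Q$ preserves $r$-families.

In both cases $v_r$ and $g_r$ have disjoint supports. Choosing the pairs far enough apart puts all the objects belonging to different $r$ in successive intervals. Proposition 6 now gives $x$ and $g$ with
$$1=g(Tx)\le\varepsilon\|T\|\qquad\text{or}\qquad1=(T^{-1}g)(x)\le\varepsilon\|T^{-1}\|,$$
respectively. This is impossible for small $\varepsilon$.

### Hereditary indecomposability

Let $Y',Y''$ be block subspaces, both in $G$ or both in $G^*$. Choose $n$-pairs $(v'_n,h'_n)$ over $Y'$ and $(v''_n,h''_n)$ over $Y''$, alternately and in successive intervals. Put
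$$v_n=v'_n-v''_n,\qquad g_n=h'_n+h''_n.$$
Then $g_n(v_n)=0$. Proposition 6 gives $x=x'-x''$ and $g=h'+h''$, split in the same way, with
$$\|x'-x''\|\,\|h'+h''\|<\varepsilon,\qquad(h'+h'')(x'+x'')=(h'-h'')(x'-x'')=2.$$
Consequently
$$\|x'-x''\|<\tfrac\varepsilon2\|x'+x''\|,\qquad\|h'+h''\|<\tfrac\varepsilon2\|h'-h''\|.$$
The first inequality shows that $G$ is HI, and the second that $G^*$ is HI. This completes parts 1 and 2.

### Local minimality

By Lemma 3(b), every block subspace of $G_u^*$ or $G^*$ contains, for arbitrarily large $d$, unit vectors $d<h_1<\dots<h_d$ with $\|\sum h_l\|\le2$. Changing their signs increases this norm by a factor of at most $2$: use coordinate projections in $G_u^*$ and admissible multipliers in $G^*$. By convexity,
$$\max|\lambda_l|\le\Big\|\sum\lambda_lh_l\Big\|\le4\max|\lambda_l|.$$
So all subspaces contain the spaces $\ell_\infty^d$ with a common constant. Every finite-dimensional space $2$-embeds in some $\ell_\infty^d$, and part 3 follows.

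### Uniform inhomogeneity

In Case I, let $N=N_i$ and $m=m_i$ with $i$ large and even. By perturbation it suffices to consider block subspaces $Y_1,\dots,Y_{2N}$, all in $X$ or all in $X^*$. Write $\bar y=y/\|y\|$. The $r$-pairs below are chosen successively, with $r$ growing fast enough for Lemma 5.

For $l\le N$, take one pair $(v_l,h_l)$ over $Y_l$. Then $\|\bar v_l\|_r\le6$ and $\bar h_l(\bar v_l)\ge\frac12$. Lemma 5(a) gives
$$\Big\|\sum_{l\le N}\bar v_l\Big\|\le\frac{6CN}m,\qquad\text{and hence}\qquad\Big\|\sum_{l\le N}\bar h_l\Big\|\ge\frac m{12C}.$$

For $l>N$, take $N$ pairs $(v_{l,p},h_{l,p})$ over $Y_l$, and put
$$z_l=\frac mN\sum_pv_{l,p},\qquad\gamma_l=\frac1m\sum_ph_{l,p}.$$
Then $\|z_l\|\le3C$ and $\gamma_l(z_l)=1$, so $\|\gamma_l\|\ge1/(3C)$. Since $f(N^2)\le2m$, we also have $\|\sum\lambda_l\gamma_l\|\le4\max|\lambda_l|$. Therefore
$$\Big\|\sum_{l>N}\bar z_l\Big\|\ge\frac N{12C},\qquad\Big\|\sum_{l>N}\bar\gamma_l\Big\|\le12C.$$
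In $X$, and likewise in $X^*$, the norms of the two sums differ by a factor of at least $m/(144C^2)$. This tends to infinity with $i$, proving part 4.

### Strong asymptotic structure

Let $x_1,\dots,x_n\in X_u$ be disjointly supported unit vectors beyond $n$. Each has a norming functional supported in its own support, and these functionals form a $1$-family. Disjointly supported unit functionals $h_1,\dots,h_n$ beyond $n$ also form a $1$-family. By (W3) and unconditionality,
$$\tfrac12\sum|\lambda_l|\le\Big\|\sum\lambda_lx_l\Big\|\le\sum|\lambda_l|,\qquad\max|\lambda_l|\le\Big\|\sum\lambda_lh_l\Big\|\le2\max|\lambda_l|.$$
This proves part 5 and completes the proof of Theorem 1. ∎
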